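\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\F{\mathcal F}
\def\D{\mathcal D}
\def\Sc{\mathcal S}
\def\So{\mathfrak S}
\def\a{\alpha}
\def\l{\lambda}
\def\e{\varepsilon}
\def\k{\kappa}
\title{Prolate entropy and concentration in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Longo has interpreted the prolate operator of a ball in $\RR^d$ as an entropy operator commuting with the truncated Fourier transform. He expected its natural extension to $L^2(\RR^d)$ to be selfadjoint, and lower entropy to correspond to higher concentration. We prove the first statement, and disprove the second for every $d\geq2$ and every bandwidth. We then find the actual relation. In each angular sector, concentration is an explicit function of entropy, given by the spectral determinants of two Schr\"odinger operators on the line; one of them is a model for the prolate operator on the Sonin space. It follows that the modular Hamiltonian of a Fermi sea in the ball is, sector by sector, an operator monotone function of the entropy operator. For $d\geq2$ we compute its eigenvalues up to an error bounded independently of the dimension, the bandwidth and the mode, and we locate the entropy threshold at which concentration crosses $1/2$.
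\end{abstract}

\section{Introduction}
This paper determines, in every dimension, how the concentration of a signal in a ball depends on its prolate entropy. We thereby strengthen the main theorem of Longo's paper \cite{L} and answer the two questions left open there. We first describe the setting and the results.
\smallskip

\noindent{\it Concentration and entropy.}
Fix $d\geq1$ and a bandwidth $c>0$. Let $B$ be the open unit ball of $\RR^d$ and $P$ the projection of $L^2(\RR^d)$ onto $L^2(B)$. Let $Q$ be the projection onto the functions with Fourier transform supported in $|p|\leq c$. The eigenvalues $\l\in(0,1)$ of
\[
T=PQP|_{L^2(B)}
\]
measure how well a function and its Fourier transform can be concentrated together. Slepian and Pollak \cite{SP} for $d=1$, and Slepian \cite{S4} for $d>1$, diagonalized $T$ by means of a commuting differential operator. We use the version in \cite{L},
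\[
\tau=\nabla\cdot(1-r^2)\nabla-c^2r^2,\qquad r=|x|.
\]
Longo constructs a closed Hermitian realization $W$ of $\tau$ on $L^2(\RR^d)$ that commutes with $P$ and $Q$. Let $W_B$ be its restriction to $L^2(B)$. By \cite[Thm.~5.1, Sect.~6]{L}, $-\pi W_B$ is an entropy operator, in a sense derived from modular theory, and it commutes with the truncated Fourier transform.

We call a {\it mode} a normalized common eigenfunction $f$ of $T$ and $W_B$ with a definite angular momentum $\ell$. If $Tf=\l f$ and $-W_Bf=\a f$, then $\l$ is the concentration of $f$ and $\pi\a$ is its {\it prolate entropy}. On the basis of the case $d=1$, Longo expects that $W$ is selfadjoint for all $d$, and that $\l$ decreases as $\a$ increases. Throughout the paper we put
\begin{equation}\label{not}
\nu=\ell+\frac d2-1,\qquad E=\a+d-1-c^2,\qquad
H_\nu=-4\frac{d^2}{dt^2}+(c\cosh t-\nu)^2 .
\end{equation}
The operator $H_\nu$ acts on $L^2(\RR)$; its potential is that of Razavy \cite{Ra}.
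\smallskip

\noindent{\it The operator on the whole space.}
For $d=1$, the selfadjointness of $W$ and the discreteness of its spectrum are due to Connes and Moscovici \cite[Sect.~2 of the arXiv version]{CM}, following earlier work of Connes. They drew attention to the spectrum on the {\it Sonin space} $\So=\ker P\cap\ker Q$. Still for $d=1$, Ramis, Richard-Jung and Thomann \cite{RRT} described this spectrum by spectral determinants and analytic continuation, and determined its sign. Taira, Willems and Wrochna \cite{TWW} proved its Weyl law.

We show that $W$ is selfadjoint, with compact resolvent, for all $d$ and $c$. Moreover,
\[
W\simeq W_B\oplus W_B\oplus\bigoplus_h\,(H_\nu+d-1-c^2),
\]
where $h$ runs over a basis of spherical harmonics and the last sum is the restriction of $W$ to $\So$ (Theorems \ref{sa} and \ref{spec}).
\smallskip

\noindent{\it The modular Hamiltonian.}
The operator
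\[
K=\log(T^{-1}-1),\quad\text{with eigenvalues}\quad \e=\log\frac{1-\l}{\l},
\]
is the one-particle modular Hamiltonian of $B$ for the Fermi sea $|p|\leq c$; see \cite{EP,E1}. Our main result, Theorem \ref{main}, upgrades the commutation of $K$ with the entropy operator to the identity
\begin{equation}\label{law}
\frac{1-\l}{\l}=D_\nu(E)\,D_{-\nu}(E),
\end{equation}
where $D_\nu(E)$ is a normalized determinant of $H_\nu+E$. Both factors obey a minimum principle, and this leads to inequalities with no asymptotic restriction. With $-\Lambda$ the Laplacian of the unit sphere, we obtain
\begin{equation}\label{op}
K\leq\frac\pi{2c}\Big(-W_B+\Lambda+\frac{d^2}4+\frac12-c^2\Big).
\end{equation}
For fixed $\ell$ and $E=O(c)$ this is an equality up to $O(1/c)$. For $d\geq2$ and all modes, we also obtain
\begin{equation}\label{unif}
0<\e-\frac12\sum_\pm\int_\RR\Big(\sqrt{(c\cosh t\pm\nu)^2+E}-(c\cosh t\pm\nu)\Big)dt\leq C,
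\end{equation}
with an absolute constant $C$ (Theorem \ref{wkb}).

An exact expression for $\l$ through radial spheroidal functions is already in \cite{SP}; the point of \eqref{law} is the factorization into determinants of selfadjoint operators. Large-$c$ relations between $\e$ and $E$ for $d=1$ go back to Slepian \cite{S65} and to des Cloizeaux and Mehta \cite{dCM}. Non-asymptotic estimates of $\l$ are found in \cite{BK} for $d=1$, in \cite{BoK} for the Hankel transform of fixed order, and in \cite{KL} for general domains, in terms of the index. Closest to us is Eisler \cite{E1}, who proposed the approximation $\e\approx\pi E/(2\sqrt{c^2-\nu^2})$ and found numerically that it is accurate except near $\nu=c$. Corollary \ref{FD} proves it with explicit errors, while \eqref{unif} also covers the edge. On the half-line the linear relation is exact \cite{E2}.
\smallskip

\noindent{\it The order of the modes.}
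Entropy orders concentration for fixed $\ell$, as is known \cite{SP,S4}. We show that, for every $d\geq2$ and $c>0$, it fails to do so across different $\ell$ (Theorem \ref{no}). Two statements survive. One is a comparison between sectors (Proposition \ref{order}). The other is a threshold that does not involve $\ell$ (Theorem \ref{thr}):
\[
E\geq0\ \Longrightarrow\ \l<\tfrac12,\qquad\qquad E\leq-(c/2)^{2/3}\ \Longrightarrow\ \l>\tfrac12 .
\]

Our main tool is the pairing with Gaussians of variable width, a Laplace transform in $r^2$. Integral transforms of Heun type equations are a classical subject, see \cite{EF}. Taking Wronskians of solutions shifted in the complex plane is a standard device in the theory of spectral determinants, see \cite{DDT}.

\section{The prolate operator and its modes}
Let $\Sc$ be the Schwartz space and $W_{\min}=\tau|_\Sc$. We use the unitary Fourier transform
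\[
\F f(p)=\Big(\frac c{2\pi}\Big)^{d/2}\int e^{-icx\cdot p}f(x)\,dx,
\]
so that $Q=\F^{-1}P\F=\F P\F^{-1}$. In the sense of distributions,
\begin{equation}\label{comm}
\tau\F=\F\tau,\qquad \tau(\chi_Bf)=\chi_B\,\tau f\quad(f\text{ smooth}).
\end{equation}
Indeed, $\F$ exchanges $\nabla^2$ with $-c^2r^2$ and fixes $\sum_k\partial_kr^2\partial_k=\sum_kx_k\nabla^2x_k$. The second identity holds because $1-r^2$ vanishes on $\partial B$.

Following \cite{L}, we let $W$ be the closure of $\tau$ on $\D=\Sc+P\Sc+Q\Sc$. The next lemma is from \cite[Sect.~3]{L}; we include the short proof.

\begin{lemma}\label{herm}
$W$ is Hermitian and commutes with $P$, $Q$, $\F$ and $O(d)$. Every closed Hermitian extension of $W_{\min}$ commuting with $P$ and $Q$ extends $W$.
\end{lemma}
\begin{proof}
Functions in $Q\Sc$ are smooth, so $P\D=P\Sc\subset\D$. Also $\D$ is invariant under $\F$ and $O(d)$. By \eqref{comm}, $\tau$ maps $\D$ into $L^2$ and commutes on $\D$ with all the listed operators. For $u\in\D$ and $f\in\Sc$ we have $(u,\tau f)=(\tau u,f)$, and hence
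\[
(u,\tau Pf)=(Pu,\tau f)=(\tau Pu,f)=(\tau u,Pf).
\]
The same holds for $Q$, so $\tau$ is Hermitian on $\D$. An extension as in the statement has $\D$ in its domain and is a restriction of $W_{\min}^*$, which acts as $\tau$.
\end{proof}

Let $h$ be a real harmonic polynomial, homogeneous of degree $\ell$ and normalized in $L^2(\partial B)$; for $d=1$ only $\ell=0,1$ occur. The {\it sector} $L^2_h$ consists of the functions $R(r)h(x)$ with $R\in L^2(r^{2\nu+1}dr)$. As $h$ runs over an orthonormal basis of spherical harmonics, the sectors decompose $L^2(\RR^d)$. The projection onto $L^2_h$ is a weighted average over $O(d)$, so it commutes with $P$, $\F$ and $W$. On $L^2_h$, the operator $U=i^\ell\F$ is a selfadjoint unitary, $\Lambda=\ell(\ell+d-2)$, and
\begin{equation}\label{rad}
\tau(Rh)=\Big(r^{-2\nu-1}\big(r^{2\nu+1}(1-r^2)R'\big)'-(2\ell+c^2r^2)R\Big)h .
\end{equation}
For the equation $\tau(Rh)=zRh$, the point $r=1$ is regular singular with double exponent $0$. So the solutions analytic at $1$ are the multiples of a single one, and this one has $R(1)\neq0$.

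\begin{lemma}\label{modes}
$W_B$ is selfadjoint with compact resolvent. The eigenvalues $\a_{\ell,0}<\a_{\ell,1}<\cdots$ of $-W_B$ on $PL^2_h$ are simple and satisfy
\begin{equation}\label{alpha}
0\leq\a_{\ell,n}-2\ell-4n(n+\nu+1)\leq c^2 .
\end{equation}
Each corresponding eigenfunction has the form $f=Pu$, where $u=Rh\in L^2_h$ is entire, $R(1)\neq0$, and
\[
Uf=\gamma u,\qquad \gamma\in\RR,\qquad \gamma^2=\l\in(0,1).
\]
\end{lemma}
\begin{proof}
By \eqref{rad}, the Hermitian operator $-\nabla\cdot(1-r^2)\nabla$ is triangular on the functions $\chi_Br^{2n}h\in\D$, with diagonal entries $2\ell+4n(n+\nu+1)$. It therefore has a complete system of polynomial eigenfunctions in $L^2(B)$. Adding the bounded term $c^2r^2$ gives the first statement and \eqref{alpha}.

On $PL^2_h$, the operator $PUP$ is selfadjoint and commutes with $W_B$, and its square is $T$. It is injective because $Uf$ is entire. So there is a basis of common eigenvectors $f$, with $PUf=\gamma f$ and $\gamma\neq0$. Put $u=\gamma^{-1}Uf$. Then $u$ is entire, $Pu=f$ and $\tau u=-\a u$. The remark after \eqref{rad} gives $R(1)\neq0$ and the simplicity of $\a$. Finally $\gamma^2<1$, since $u\neq Pu$.
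\end{proof}

We denote the corresponding mode by $(\ell,n)$, and take $R$ real.

\section{The Gaussian transform}
Fix a sector $L^2_h$. For $t\in\RR$, put
\[
\zeta=\frac c2e^t,\qquad \omega(t)=\frac c2\cosh t+\frac{\nu+1}2t,\qquad g_t(x)=h(x)e^{-\zeta r^2}.
\]
The {\it Gaussian transform} of $u=Rh\in L^2_h$ is the smooth function
\[
\Gamma u(t)=e^{\omega(t)}\int g_t\,u\,dx=e^{\omega(t)}\int_0^\infty e^{-\zeta r^2}R(r)\,r^{2\nu+1}dr .
\]
For a function $\psi$ of $t$ we write $\check\psi(t)=\psi(-t)$.

\begin{proposition}\label{G}
$\Gamma$ is injective on $L^2_h$ and has the following properties.
\begin{itemize}
\item[(a)] $\Gamma Uu(t)=\Gamma u(-t)$.
\item[(b)] If $u,\tau u\in L^2_h$, then $\Gamma\tau u=(H_\nu+d-1-c^2)\Gamma u$ pointwise.
\item[(c)] If $Pu=0$, then $|\Gamma u(t)|\leq C_{\nu,c}\|u\|\exp(-\frac c4e^t+\frac{\nu+1}2t)$ for $t\geq0$.
\end{itemize}
In particular, $\Gamma$ is bounded from $\So_h=\So\cap L^2_h$ to $L^2(\RR)$.
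\end{proposition}
\begin{proof}
Injectivity is the uniqueness theorem for the Laplace transform in the variable $r^2$. Hecke's identity \cite[Ch.~IV, Sect.~3]{SW} reads $Ug_t=e^{-(\nu+1)t}g_{-t}$, and this gives (a).

For (b), formula \eqref{rad} and the relation $\partial_tg_t=-\zeta r^2g_t$ give
\begin{align*}
\tau g_t&=\big(-4\zeta^2r^4+(4\zeta^2+4(\nu+2)\zeta-c^2)r^2-4(\nu+1)\zeta-2\ell\big)g_t\\
&=\big(-4\partial_t^2-8\omega'\partial_t-2c(\nu+1)e^t-2\ell\big)g_t .
\end{align*}
Conjugation by $e^\omega$ turns $-4\partial_t^2-8\omega'\partial_t$ into $-4\partial_t^2+4\omega'^2+4\omega''$. The resulting potential is
\[
(c\sinh t+\nu+1)^2+2c\cosh t-2c(\nu+1)e^t-2\ell=(c\cosh t-\nu)^2+d-1-c^2 .
\]
Since $g_t\in\Sc$, we may pair this identity with $u$, and (b) follows.

For $t\geq0$ we have
\[
\|(1-P)g_t\|^2\leq e^{c-2\zeta}\int_1^\infty e^{-cr^2}r^{2\nu+1}dr,
\]
and (c) follows by the Schwarz inequality. If $u\in\So_h$, then (c) applies to both $u$ and $Uu$. By (a), $\Gamma u$ then decays at both ends.
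\end{proof}

\section{Selfadjointness and the Sonin space}
The potential of $H_\nu$ is even, non-negative and tends to infinity. So $H_\nu$ is in the limit point case at $\pm\infty$ and is selfadjoint on its maximal domain. Its spectrum consists of simple eigenvalues $0<e_0(\nu)<e_1(\nu)<\cdots$, and each eigenfunction is even or odd.

\begin{theorem}\label{sa}
For all $d\geq1$ and $c>0$, the operator $W$ is selfadjoint. It is the only selfadjoint extension of $W_{\min}$ that commutes with $P$ and $Q$.
\end{theorem}
\begin{proof}
Let $W^*u=zu$ with $z\notin\RR$; we may assume $u\in L^2_h$. For every mode $f$ of this sector, both $f$ and $Uf$ are eigenvectors of $W$ with a real eigenvalue. So both are orthogonal to $u$, and $u\in\So_h$.

We have $\tau u=zu$. By Proposition \ref{G}, $\Gamma u$ is a square integrable solution of $(H_\nu+d-1-c^2)\psi=z\psi$. Thus $\Gamma u=0$ and $u=0$. Hence $W$ is selfadjoint, and uniqueness follows from Lemma \ref{herm}.
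\end{proof}

\begin{theorem}\label{spec}
The restriction of $W$ to $\So^\perp$ is unitarily equivalent to $W_B\oplus W_B$. Its restriction to $\So_h$ is unitarily equivalent to $H_\nu+d-1-c^2$. The resolvent of $W$ is compact.
\end{theorem}
\begin{proof}
In the notation of Lemma \ref{modes}, the vectors $f$ and $(1-P)u$ are non-zero eigenvectors of $W$ with eigenvalue $-\a$. As $f$ runs over the modes, they form an orthogonal basis of $\So^\perp$. This gives the first statement, and shows that $\So$ reduces $W$.

By Proposition \ref{G}, $\Gamma:\So_h\to L^2(\RR)$ is bounded and injective, and $\Gamma W\subset(H_\nu+d-1-c^2)\Gamma$. So $\Gamma$ intertwines the resolvents of these two selfadjoint operators, and so does the isometry in its polar decomposition. We must show that the range of $\Gamma$ is dense.

Let $z=e_j(\nu)+d-1-c^2$. Let $R$ be the solution of $\tau(Rh)=zRh$ that is analytic at $r=1$ with $R(1)=1$, and put $u=(1-\chi_B)Rh$. By \eqref{rad}, the function $Y=r^{\nu+1/2}(r^2-1)^{1/2}R$ satisfies
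\[
Y''+\big(c^2+O(r^{-2})\big)Y=0
\]
at infinity. Hence $Y$ is bounded there, and $u\in L^2_h$. By \eqref{comm}, $\tau u=zu$.

So $\Gamma u$ is a non-zero solution of $H_\nu\psi=e_j(\nu)\psi$ that is square integrable at $+\infty$. It must be a multiple of the $j$-th eigenfunction, and is therefore even or odd. Proposition \ref{G}(a) and injectivity give $Uu=\pm u$, so $u\in\So_h$. Thus the range of $\Gamma$ contains every eigenfunction of $H_\nu$.

For compactness, it remains to see that $e_0(\nu)\to\infty$ as $\nu\to\infty$. For a real smooth function $\sigma$, expanding $\|2\psi'+\sigma\psi\|^2\geq0$ gives
\begin{equation}\label{fact}
-4\partial_t^2\geq2\sigma'-\sigma^2 .
\end{equation}
Take $\sigma=(c\cosh t-\nu)\tanh t$ and write $\xi=\cosh t$. We get
\[
H_\nu\geq\inf_{\xi\geq1}\Big(2c(\xi-1)-1+\frac{(c\xi-\nu+1)^2}{\xi^2}\Big),
\]
which tends to infinity with $\nu$.
\end{proof}

Taking $\sigma=c\sinh t$ in \eqref{fact}, we also get
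\begin{equation}\label{half}
H_{\pm1/2}\geq c^2+c+\tfrac14 .
\end{equation}
So $W\geq c+\frac14$ on $\So$ when $d=1$, which recovers the sign result of \cite{RRT}.

\section{Spectral determinants}
In this section $\nu$ and $E$ are arbitrary real numbers, and $w=c\cosh t-\nu$. We write $[\psi,\varphi]=\psi\varphi'-\psi'\varphi$.

\subsection{A minimum principle}
By the Liouville--Green theorem \cite[Ch.~6, Sects.~2--3]{O}, the equation
\begin{equation}\label{ode}
4\psi''=(w^2+E)\psi
\end{equation}
has two solutions with the following behavior as $t\to+\infty$:
\begin{equation}\label{LG}
\psi_\nu\sim\exp\Big(-\frac c4e^t+\frac{\nu-1}2t\Big),\qquad
\varphi_\nu\sim\exp\Big(\frac c4e^t-\frac{\nu+1}2t\Big),
\end{equation}
with $-2\psi_\nu'/\psi_\nu\sim w$ and $2\varphi_\nu'/\varphi_\nu\sim w$. The solution $\psi_\nu$ is unique, and $[\psi_\nu,\varphi_\nu]=c/2$. We define
\begin{equation}\label{D}
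D_\nu(E)=\frac2c\,[\psi_\nu,\check\psi_\nu]=\lim_{t\to+\infty}\frac{\check\psi_\nu(t)}{\varphi_\nu(t)} .
\end{equation}
It vanishes exactly when $-E$ is an eigenvalue of $H_\nu$.

Call $y$ {\it admissible} if it is an even, positive $C^1$ function on $\RR$ with $y/\cosh t\to c$ at infinity. The function $y$ plays the role of the local momentum in Milne's method \cite{Mi}.

\begin{proposition}\label{var}
If $E>-e_0(\nu)$, then $D_\nu(E)>0$ and
\begin{equation}\label{min}
\log D_\nu(E)=\min_{y\ {\rm admissible}}\ \frac14\int_\RR\Big((y-w)^2+E+\frac{y'^2}{y^2}\Big)\frac{dt}y .
\end{equation}
Moreover $D_\nu(E)=D_\nu(0)\prod_{j\geq0}\big(1+E/e_j(\nu)\big)$.
\end{proposition}
\begin{proof}
Write $\psi=\psi_\nu$. If $\psi(t_0)=0$, then $\chi_{(t_0,\infty)}\psi$ is a null vector for the form of $H_\nu+E$, which is impossible. So $\psi>0$, and $D_\nu(E)>0$ by \eqref{D}.

The function $p=-2\psi'/\psi$ satisfies $2p'=p^2-w^2-E$, and $p/w\to1$ at both ends of $\RR$. For admissible $y$, the Riccati equation gives the identity
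\[
\frac{(y-w)^2+E+y'^2/y^2}{4y}=\frac{(p-y-y'/y)^2}{4y}+\frac{p-w}2-\Big(\frac p{2y}+\frac{\log y}2\Big)' .
\]
Integrate over $(-N,N)$ and let $N\to\infty$. The contribution of the last term tends to $0$, because $y$ is even and $p/y\to1$. By \eqref{LG} and \eqref{D},
\[
\int_{-N}^N\frac{p-w}2\,dt=\log\frac{\check\psi(N)}{\psi(N)}-c\sinh N+\nu N\longrightarrow\log D_\nu(E).
\]
This proves that $\log D_\nu(E)$ is a lower bound in \eqref{min}. It is attained at the admissible function
\[
y_E=\frac{p+\check p}2=\frac{[\psi,\check\psi]}{\psi\check\psi},
\]
since $y_E'=(p^2-\check p^2)/4$ gives $y_E+y_E'/y_E=p$.

By \eqref{min}, $\log D_\nu$ is concave, with supergradient $\int dt/(4y_E)$ at $E$. Now $1/(4y_E)$ is the diagonal of the Green kernel of $H_\nu+E$. By Mercer's theorem, its integral is $\sum_j(E+e_j(\nu))^{-1}$. This is continuous in $E$, so it is the derivative of $\log D_\nu$. Integration gives the product formula.
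\end{proof}

Since $H_{-|\nu|}\geq H_{|\nu|}$, we may define
\[
\Phi_\nu(E)=\log D_\nu(E)+\log D_{-\nu}(E),\qquad E>-e_0(|\nu|).
\]
By the product formula, $\Phi_\nu$ is strictly increasing, concave and operator monotone.

\subsection{Upper and lower bounds}
\begin{proposition}\label{up}
Let $E>-e_0(|\nu|)$ and $|\mu|<c$. Then
\[
\Phi_\nu(E)\leq\frac\pi{2\sqrt{c^2-\mu^2}}\Big(E+(\nu-\mu)^2+\frac{c^2}{2(c^2-\mu^2)}\Big).
\]
\end{proposition}
\begin{proof}
Use $y_\pm=c\cosh t\mp\mu$ in formula \eqref{min} for $D_{\pm\nu}$. The substitution $s=c\sinh t$ gives
\begin{equation}\label{J}
J=\sum_\pm\int_\RR\frac{dt}{y_\pm}=\int_\RR\frac{2\,ds}{s^2+c^2-\mu^2}=\frac{2\pi}{\sqrt{c^2-\mu^2}} .
\end{equation}
Integrating by parts,
\[
\sum_\pm\int\frac{y_\pm'^2}{y_\pm^3}\,dt=\frac12\sum_\pm\int\frac{c\cosh t}{y_\pm^2}\,dt=-\frac c2\,\partial_cJ=\frac{\pi c^2}{(c^2-\mu^2)^{3/2}} .\qedhere
\]
\end{proof}

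For $\nu\geq0$ we set
\[
\k=|c^2-\nu^2|^{1/2},\qquad M=E+(c-\nu)_+^2=\min_t\,(w^2+E).
\]
When $M>0$, we define the {\it action}
\[
S_\nu(E)=\frac12\sum_\pm\int_\RR\Big(\sqrt{(c\cosh t\pm\nu)^2+E}-(c\cosh t\pm\nu)\Big)dt .
\]
From now on, $C$ denotes an absolute constant.

\begin{proposition}\label{two}
If $\nu\geq0$ and $M>0$, then
\[
0<\Phi_\nu(E)-S_\nu(E)\leq C\Big(\frac1{M^{1/2}}+\frac\k M+\frac{c^{1/2}}{M^{3/4}}\Big).
\]
\end{proposition}
\begin{proof}
In this proof $w$ stands for either of the functions $c\cosh t\mp\nu$. We have
\[
(y-w)^2+E\geq2y\big(\sqrt{w^2+E}-w\big),
\]
and an admissible $y$ is not constant. So \eqref{min} gives the strict lower bound.

For the upper bound take $y=\sqrt{w^2+E}$, for which the last inequality is an equality. What remains is $\rho=\frac14\int y'^2y^{-3}dt$. Write $y^2=m+v^2$, with $m=\min y^2$ and $v\geq0$. Then $v$ has at most four intervals of monotonicity, and $yy'=vv'$. If $|v'|\leq v+k+\sqrt{2cv}$ for some $k\geq0$, it follows that
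\begin{equation}\label{rho}
\rho\leq\int_0^\infty\frac{v^2(v+k+\sqrt{2cv})}{(m+v^2)^{5/2}}\,dv\leq C\Big(\frac1{m^{1/2}}+\frac km+\frac{c^{1/2}}{m^{3/4}}\Big).
\end{equation}

First let $w=c\cosh t-\nu$, so that $m=M$ and $w'^2=(w+\nu)^2-c^2$. If $\nu\geq c$, then $v=|w|$ and $\nu\leq c+\k$, so
\[
v'^2\leq v^2+2\nu v+\k^2\leq(v+\k)^2+2cv .
\]
If $\nu<c$, then $v^2=w^2-(c-\nu)^2$ and $0<w\leq v+c-\nu$, so
\[
v'^2=w^2\,\frac{w+\nu+c}{w+c-\nu}\leq w^2+2\nu w\leq v^2+2cv+\k^2 .
\]
In both cases \eqref{rho} applies with $k=\k$.

Now let $w=c\cosh t+\nu$. Then $v^2=w^2-(c+\nu)^2\geq w'^2$, so $|v'|\leq w\leq v+c+\nu$. Thus \eqref{rho} applies with $k=c+\nu\leq\k+2\nu$. Here $m\geq M+\nu^2$, whence $k/m\leq\k/M+M^{-1/2}$.
\end{proof}

\section{Prolate entropy and the modular Hamiltonian}
We return to the modes, with $\nu$ and $E$ given by \eqref{not}. We first check that they lie well inside the range of Proposition \ref{two}.

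\begin{lemma}\label{margin}
Every mode with $\nu\geq0$ satisfies $M\geq1$ and $\k+c^{2/3}\leq CM$.
\end{lemma}
\begin{proof}
Put $s=r^2$ and $v(s)=r^\nu R(r)$. By \eqref{rad},
\[
-4\big(s(1-s)v'\big)'+V_\nu v=(E-1)v,\qquad V_\nu(s)=(1-s)\Big(\frac{\nu^2}s-c^2\Big).
\]
Note that $V_\nu=(cs-\nu)^2/s-(c-\nu)^2$, and that $V_\nu\geq-(c-\nu)_+^2$ on $(0,1)$.

Let $\sigma$ be a real Lipschitz function on $[0,1]$ with $\sigma(1)=0$, and with $\sigma(0)=0$ if $\nu=0$. Expand the inequality $\int_0^1(2s(1-s)v'+\sigma v)^2\frac{ds}{s(1-s)}\geq0$ and integrate by parts. We obtain
\begin{equation}\label{barta}
E\geq1+\inf_{0<s<1}\Big(2\sigma'-\frac{\sigma^2}{s(1-s)}+V_\nu\Big).
\end{equation}
The choice $\sigma=-\mu(1-s)$, with $0\leq\mu\leq\nu$, gives
\begin{equation}\label{mu}
E\geq1+2\mu-\big(c-\sqrt{\nu^2-\mu^2}\big)_+^2 .
\end{equation}
With $\mu=0$ we get $M\geq1$. For the second bound, put $\Delta=c-\nu$ and distinguish three cases.

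If $\Delta\leq-2c^{1/3}$, take $\mu=\k$ in \eqref{mu}. Then $M\geq2\k$, and $\k\geq2c^{2/3}$.

If $|\Delta|<2c^{1/3}$, we may assume $c\geq8$, since otherwise $\k+c^{2/3}$ is bounded. Then $\nu\geq c/2$ and $\k^2\leq5c^{4/3}$. Take $\mu=c^{2/3}/8$, so that $\nu-\sqrt{\nu^2-\mu^2}\leq\mu^2/\nu\leq c^{1/3}/32$. By \eqref{mu},
\[
M\geq\tfrac14c^{2/3}+\Delta_+^2-\big(\Delta_++\tfrac1{32}c^{1/3}\big)^2\geq\tfrac19c^{2/3} .
\]

If $\Delta\geq2c^{1/3}$, put $z=cs-\nu$ and $\sigma=\frac12z\sqrt{c/\Delta}\,\min(1-s,\Delta/c)$. Then $\sigma^2\leq\frac14z^2(1-s)$ and $2\sigma'=\sqrt{c\Delta}-2z_+\sqrt{c/\Delta}$. By \eqref{barta},
\[
M\geq\inf_{z\in\RR}\Big(\sqrt{c\Delta}-2z_+\sqrt{c/\Delta}+\tfrac34z^2\Big)=\sqrt{c\Delta}-\frac{4c}{3\Delta}\geq\tfrac12\sqrt{c\Delta}.
\]
This suffices, because $\k^2\leq2c\Delta$ and $c^{4/3}\leq c\Delta$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
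Let $d\geq1$ and $c>0$. Every mode satisfies $E>-e_0(|\nu|)$ and
\[
\frac{1-\l}\l=D_\nu(E)\,D_{-\nu}(E).
\]
Thus, on each sector $PL^2_h$, the modular Hamiltonian is an operator monotone function of the entropy operator:
\[
K=\Phi_\nu(-W_B+d-1-c^2).
\]
Inequality \eqref{op} holds on $L^2(B)$ in the sense of quadratic forms.
\end{theorem}
\begin{proof}
If $\nu\geq0$, then $H_\nu+E\geq M\geq1$ by Lemma \ref{margin}. If $\nu=-\frac12$, then $E\geq-c^2$, and $H_{1/2}+E>0$ by \eqref{half}. So $E>-e_0(|\nu|)$.

Let $u=Rh$ and $\gamma$ be as in Lemma \ref{modes}, and put
\[
a=\Gamma Pu,\qquad b=\Gamma(1-P)u .
\]
Both functions solve \eqref{ode}, by Proposition \ref{G}(b). The relation $UPu=\gamma u$ becomes $\check a=\gamma(a+b)$. Hence $b=\gamma^{-1}\check a-a$ and $\check b=\gamma^{-1}a-\check a$, so that
\begin{equation}\label{wr}
[b,\check b]=(\l^{-1}-1)\,[\check a,a].
\end{equation}
We compute the two Wronskians.

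As $\zeta\to\infty$, Laplace's method gives $\int_1^\infty e^{-\zeta r^2}R\,r^{2\nu+1}dr\sim R(1)e^{-\zeta}/(2\zeta)$. Comparing with \eqref{LG}, we find $b=c^{-1}R(1)\psi_\nu$. Therefore
\begin{equation}\label{wb}
[b,\check b]=\frac c2\,\frac{R(1)^2}{c^2}\,D_\nu(E).
\end{equation}

Next, $a(t)=e^{\omega(t)}G(\frac c2e^t)$, where $G(\zeta)=\int_0^1e^{-\zeta r^2}R\,r^{2\nu+1}dr$ is entire. So $a$ is an entire solution of \eqref{ode}, and
\[
a(t\pm i\pi)=e^{\pm i\pi(\nu+1)/2}A(t),\qquad
A(t)=\exp\Big(-\frac c2\cosh t+\frac{\nu+1}2t\Big)\,G\Big(-\frac c2e^t\Big).
\]
The shift by $i\pi$ changes the sign of $\cosh t$. Thus $A$ solves \eqref{ode} with $-\nu$ in place of $\nu$. Letting $t\to-\infty$ in the formula for $A$, we see that $\check A=G(0)\psi_{-\nu}$.

As $\zeta\to+\infty$ we have $G(-\zeta)\sim R(1)e^\zeta/(2\zeta)$. So $A\sim c^{-1}R(1)\varphi_{-\nu}$ at $+\infty$, and \eqref{D} gives
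\[
G(0)\,D_{-\nu}(E)=R(1)/c\neq0 .
\]
Evaluating the constant $[\check a,a]$ at $t+i\pi$, we obtain
\begin{equation}\label{wa}
[\check a,a]=[\check A,A]=\frac c2\,G(0)^2D_{-\nu}(E)=\frac c2\,\frac{R(1)^2}{c^2}\,\frac1{D_{-\nu}(E)} .
\end{equation}
Equations \eqref{wr}, \eqref{wb} and \eqref{wa} give the stated identity.

Finally, Proposition \ref{up} with $\mu=0$ gives $\e\leq\frac\pi{2c}(E+\nu^2+\frac12)$ for every mode. This is \eqref{op}, since $\nu^2+d-1=\ell(\ell+d-2)+d^2/4$.
\end{proof}

\begin{theorem}\label{wkb}
For all $d\geq2$, all $c>0$ and all modes,
\[
S_\nu(E)<\log\frac{1-\l}\l\leq S_\nu(E)+C .
\]
In particular, both $\l$ and $1-\l$ are determined by $S_\nu(E)$ up to an absolute constant factor.
\end{theorem}
\begin{proof}
By Theorem \ref{main}, $\e=\Phi_\nu(E)$. The error term in Proposition \ref{two} is bounded by Lemma \ref{margin}.
\end{proof}

\begin{corollary}\label{FD}
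Every mode with $0\leq\nu<c$ satisfies
\[
-\frac{E^2}{(c-\nu)^2}<\frac{2\k}\pi\log\frac{1-\l}\l-E\leq\frac{c^2}{2\k^2}.
\]
\end{corollary}
\begin{proof}
The upper bound is Proposition \ref{up} with $\mu=\nu$. For $w\geq c-\nu$ we have
\[
\sqrt{w^2+E}-w=\frac{E-(\sqrt{w^2+E}-w)^2}{2w}\geq\frac1{2w}\Big(E-\frac{E^2}{(c-\nu)^2}\Big).
\]
The lower bound now follows from $\e>S_\nu(E)$ and \eqref{J}.
\end{proof}

For fixed $\nu$ and $E=O(c)$, the corollary gives $\e=\pi E/(2c)+O(1/c)$. So the factor $\pi$ in the prolate entropy is exactly the one needed to compare it with $2cK$.

For $d=1$, the modes are alternately even and odd, by Sturm's theorem. Every mode but the lowest therefore has entropy at least that of the first odd mode, and satisfies Lemma \ref{margin} with $\nu=\frac12$. As $\Phi_{-1/2}=\Phi_{1/2}$, Theorem \ref{wkb}, Corollary \ref{FD} and Theorem \ref{thr} below hold for these modes too, with $\nu=\frac12$.

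\section{The order of the modes}
We begin with the negative answer to Longo's second question.

\begin{theorem}\label{no}
Let $d\geq2$ and $c>0$. For all large $n$, the mode $(2n^2,0)$ has both lower entropy and lower concentration than the mode $(0,n)$. In fact
\[
\a_{2n^2,0}<\a_{0,n}\quad\text{for }n>\frac{c^2}{2d},\qquad\quad\lim_{n\to\infty}\frac{\l_{2n^2,0}}{\l_{0,n}}=0 .
\]
Moreover, $K$ is not bounded above by any affine function of $W_B$, so $\Lambda$ cannot be omitted from \eqref{op}.
\end{theorem}
\begin{proof}
By \eqref{alpha}, $\a_{2n^2,0}\leq4n^2+c^2$ and $\a_{0,n}\geq4n^2+2dn$. By \eqref{alpha} and \eqref{op}, $\e_{0,n}=O(n^2)$. For large $\ell$, the mode $(\ell,0)$ has $E>0$ and $\nu>2c$, so
\[
\e_{\ell,0}>S_\nu(E)\geq\int_\RR(\nu-c\cosh t)_+\,dt\geq\nu\,\mathrm{arcosh}\frac\nu{2c}.
\]
Hence $\e_{\ell,0}/\ell\to\infty$, whereas $\a_{\ell,0}=O(\ell)$. Both claims follow.
\end{proof}

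A comparison between sectors does hold if the angular term is added to the entropy and the angular momenta are suitably ordered.

\begin{proposition}\label{order}
Let $d\geq1$, and consider two modes with data $(\ell,\a,\l)$ and $(\ell',\a',\l')$. Suppose that $|\nu|\geq|\nu'|$, which for $d\geq2$ means $\ell\geq\ell'$, and that
\[
\a+\ell(\ell+d-2)<\a'+\ell'(\ell'+d-2).
\]
Then $\l>\l'$.
\end{proposition}
\begin{proof}
Put $X=E+\nu^2$ and $X'=E'+\nu'^2$; the hypothesis says that $X<X'$. The operator $H_\mu-\mu^2$ decreases as $\mu$ increases. So $H_\mu+X-\mu^2>0$ for $|\mu|\leq|\nu|$, by Theorem \ref{main}.

In formula \eqref{min} for $\log D_\mu(X-\mu^2)$, the integrand is affine in $\mu$, and the set of admissible $y$ with finite integral does not depend on $\mu$. Hence $\mu\mapsto\Phi_\mu(X-\mu^2)$ is concave on $[-|\nu|,|\nu|]$. Being even, it is non-increasing in $|\mu|$. Therefore
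\[
\e=\Phi_\nu(X-\nu^2)\leq\Phi_{\nu'}(X-\nu'^2)<\Phi_{\nu'}(X'-\nu'^2)=\e' .\qedhere
\]
\end{proof}

The cases $d=1$ and $\ell=\ell'$ are the classical ordering results of \cite{SP,S4}.

Finally, the entropy alone does separate the well concentrated modes from the poorly concentrated ones, outside a window that is narrow for large $c$.

\begin{theorem}\label{thr}
Let $d\geq2$ and $c>0$. Consider a mode of any angular momentum, with prolate entropy $\pi\a$, and let $E=\a+d-1-c^2$.
\begin{itemize}
\item[(a)] If $E\geq0$, then $\l<\frac12$. More precisely,
\[
\frac\l{1-\l}<\exp\Big(-\int_\RR\big(\sqrt{c^2\cosh^2t+E}-c\cosh t\big)dt\Big).
\]
\item[(b)] If $E\leq-(c/2)^{2/3}$, then $\l>\frac12$. More precisely,
\[
\frac{1-\l}\l<\exp\Big(\frac\pi{2c}\big(E+(c/2)^{2/3}\big)\Big).
\]
\end{itemize}
\end{theorem}
\begin{proof}
(a) For $E\geq0$ the function $w\mapsto\sqrt{w^2+E}$ is convex. So $\e>S_\nu(E)\geq S_0(E)$, which is the claim.

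(b) By Lemma \ref{margin}, $c-\nu>|E|^{1/2}\geq(c/2)^{1/3}$. Hence $\k^2\geq c(c-\nu)>c(c/2)^{1/3}$, and $c^2/(2\k^2)<(c/2)^{2/3}$. Corollary \ref{FD} gives
\[
\e<\frac\pi{2\k}\big(E+(c/2)^{2/3}\big)\leq\frac\pi{2c}\big(E+(c/2)^{2/3}\big),
\]
because the bracket is non-positive and $\k\leq c$.
\end{proof}

We do not claim that the width $(c/2)^{2/3}$ is optimal. Inside the window, Theorem \ref{main} decides the matter: $\l>\frac12$ exactly when $D_\nu(E)D_{-\nu}(E)<1$.

\end{document}
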